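\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\title{Intertwining for birth--death processes\\ via finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Chafa\"i and Joulin expresses the weighted discrete gradient of a
birth--death semigroup through a Feynman--Kac semigroup, and bounds convex
functions of this gradient. We give a short and self-contained proof. The
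gradient turns reflection at a level $n$ into killing at $n$, so the
intertwining is a limit of identities between finite matrices. The convex bound
then follows from Jensen's inequality. The proof uses no semigroup
interpolation, no Kolmogorov equation on an infinite state space and no a priori
gradient bound. It also removes the integrability assumption of the original
result.
\end{abstract}

\section{Introduction}

Many estimates for a Markov semigroup come from a formula for its gradient. For
birth--death processes, such a formula is the main result of Chafa\"i and Joulin
\cite[Theorem 2.1]{CJ}, with consequences for Wasserstein contraction,
functional inequalities and Stein's method \cite{CJ,CD}. The purpose of this
note is to reduce it to linear algebra in finite dimension.

Let $(X_t)_{t\geq0}$ be a birth--death process on $\dN=\{0,1,2,\ldots\}$, with
generator
\[
\cL f(x)=\la_x\bigl(f(x+1)-f(x)\bigr)+\nu_x\bigl(f(x-1)-f(x)\bigr).
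\]
Here $\nu_0=0$, and any term carrying the factor $\nu_0$ is read as zero. The
process is irreducible when all the other rates are positive. It is nonexplosive
when its paths are almost surely bounded on bounded time intervals. We write
$P_tf(x)=\dE_x[f(X_t)]$ for its semigroup and $\pd f(x)=f(x+1)-f(x)$ for the
discrete gradient.

The idea can be seen on the $M/M/\infty$ queue, for which $\la_x=\la$,
$\nu_x=\nu x$ and
\[
\pd\cL=(\cL-\nu)\,\pd .
\]
Suppose that arrivals are turned away when $n$ customers are present. This
amounts to the boundary condition $f(n+1)=f(n)$. For the gradient it reads
$\pd f(n)=0$, which is the boundary condition of the queue killed at $n$. The
relation above therefore survives truncation with no error term. As a relation
between finite matrices it can be exponentiated, and the semigroup $P^n_t$ of
the truncated queue satisfies
\[
\pd P^n_tf(x)=\e^{-\nu t}\,
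\dE_x\bigl[\pd f(X_t)\,\ind_{\{\max_{s\leq t}X_s<n\}}\bigr],\qquad x<n.
\]
It remains to let $n\to\infty$. We shall see that this works for general rates
and weighted gradients.

The proof in \cite{CJ} differentiates an interpolation between two semigroups
whose generators may be unbounded. To justify this, it assumes that the rates
and the potential of an auxiliary process are integrable. It also takes from
Chen's coupling analysis \cite{Chen96} the fact that $P_t$ preserves the
boundedness of the weighted gradient. A second interpolation, with a computation
of Bregman divergences, gives the convex bound. None of these ingredients is
needed here. The one other proof known to us, by Cloez and Delplancke \cite{CD},
is a coupling argument for the unweighted gradient and monotone rates.

Our tools are classical. Without weight, the finite matrix identity is a form of
the duality of Karlin--McGregor \cite{KM} and Siegmund \cite{Sieg}, see
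Remark~\ref{rem:dual}. Approximation by finite chains goes back to Ledermann and
Reuter \cite{LR}. For diffusions on a compact interval, the passage from
reflection to killing appears in Bonnefont and Joulin \cite[Section 3]{BJ}. Our
contribution is to observe that these tools, together with a scaling inequality,
give the whole theorem.

Section~\ref{sec:main} contains the proof, followed by a short derivation of the
second sub-commutation relation of \cite{CJ}. Section~\ref{sec:appli} records
two consequences, on Lipschitz contraction (Section~\ref{sec:lip}) and on
stochastic ordering (Section~\ref{sec:order}).

\section{Intertwining and sub-commutation}\label{sec:main}

Fix a positive function $u$ on $\dN$ and set $\pd_u:=(1/u)\,\pd$. Following
\cite{CJ}, define
\[
\la^u_x:=\frac{u_{x+1}}{u_x}\la_{x+1},\qquad
\nu^u_x:=\frac{u_{x-1}}{u_x}\nu_x,\qquad
V_u(x):=\la_x+\nu_{x+1}-\la^u_x-\nu^u_x .
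\]
The $u$-modification of $(X_t)_{t\geq0}$ is the minimal birth--death process
$(Y_t)_{t\geq0}$ with birth rates $\la^u$ and death rates $\nu^u$. We denote by
$\cL_u$ its generator, by $\tau_n$ its hitting time of $n$, and by
$\zeta=\lim_n\tau_n\in(0,\infty]$ its explosion time. Put
\[
Z_t:=\exp\Bigl(-\int_0^tV_u(Y_s)\,\mathrm{d}s\Bigr)\quad\text{if }t<\zeta,
\qquad Z_t:=0\quad\text{if }t\geq\zeta .
\]
The Feynman--Kac semigroup is $P^{V_u}_{u,t}g(x):=\dE_x[Z_t\,g(Y_t)]$. The value
of $Y_t$ for $t\geq\zeta$ plays no role, and we set it to $0$.

Let $M_n$ be the block of the matrix $\cL_u-V_u$ indexed by $\{0,\ldots,n-1\}$.
We shall use the Feynman--Kac formula on this finite set:
\begin{equation}\label{eq:FK}
\e^{tM_n}g(x)=\dE_x\bigl[Z_t\,g(Y_t)\,\ind_{\{t<\tau_n\}}\bigr],\qquad x<n.
\end{equation}
It holds because the right-hand side defines, by the Markov property, a
semigroup of $n\times n$ matrices, which equals $I+tM_n+o(t)$ as $t\to0$.

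Finally, let $\vphi:\dR\to\dR$ be a differentiable convex function, and let
$c>0$ be such that
\begin{equation}\label{eq:phi}
r\vphi'(r)\geq c\,\vphi(r),\qquad r\in\dR .
\end{equation}
The following statement is Theorem 2.1 of \cite{CJ}, without the standing
assumption made there that $\la^u$, $\nu^u$ and $V_u$ are integrable for the law
of $Y_t$.

\begin{theo}[Intertwining and sub-commutation]\label{th:main}
Let $(X_t)_{t\geq0}$ be irreducible and nonexplosive, let $V_u$ be bounded from
below, and let $f:\dN\to\dR$ have a bounded gradient $\pd_uf$. Then, for all
$x\in\dN$ and $t\geq0$, we have $P_t|f|(x)<\infty$ and
\begin{equation}\label{eq:inter}
\pd_uP_tf(x)=P^{V_u}_{u,t}\,\pd_uf(x)=\dE_x\bigl[Z_t\,\pd_uf(Y_t)\bigr].
\end{equation}
If in addition $V_u\geq0$, then
\begin{equation}\label{eq:sub}
\vphi\bigl(\pd_uP_tf(x)\bigr)\leq
\dE_x\bigl[Z_t^{\,c}\,\vphi\bigl(\pd_uf(Y_t)\bigr)\bigr].
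\end{equation}
\end{theo}

\begin{proof}
\emph{Finite matrices.} With $g=\pd_uf$ we have
$\cL f(x)=\la_xu_xg(x)-\nu_xu_{x-1}g(x-1)$. This gives the generator identity of
\cite{CJ}, valid for every function $f$:
\begin{equation}\label{eq:gen}
\begin{split}
\pd_u\cL f(x)&=\la^u_xg(x+1)-(\la_x+\nu_{x+1})g(x)+\nu^u_xg(x-1)\\
&=(\cL_u-V_u)g(x).
\end{split}
\end{equation}
Let $L_n$ be the generator of the chain $X^n$ on $\{0,\ldots,n\}$ obtained by
replacing $\la_n$ with $0$. For $x<n$, the only effect of this replacement on
\eqref{eq:gen} is to delete the term $\la^u_{n-1}g(n)$. Hence
$\pd_uL_n=M_n\pd_u$, where $\pd_u$ is now an $n\times(n+1)$ matrix. Summing the
exponential series yields $\pd_u\e^{tL_n}=\e^{tM_n}\pd_u$. By \eqref{eq:FK},
this means that for $x<n$,
\begin{equation}\label{eq:finite}
\frac{\dE_{x+1}[f(X^n_t)]-\dE_x[f(X^n_t)]}{u_x}
=\dE_x\bigl[Z_t\,\pd_uf(Y_t)\,\ind_{\{t<\tau_n\}}\bigr].
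\end{equation}

\emph{Passage to the limit.} Choose $K\geq\la_0u_0$ such that $V_u\geq-K$, so
that $Z_t\leq\e^{Kt}$. We may let $X^n$ follow $X$ until it first visits $n$.
Since $X$ does not explode, almost surely $X^n_t=X_t$ for all large $n$. If $f$
is bounded, then \eqref{eq:inter} follows from \eqref{eq:finite} by bounded
convergence.

For general $f$, let $\rho(x):=1+\sum_{y<x}u_y$, so that $\pd_u\rho=1$. By
\eqref{eq:gen}, $\pd_u(K\rho-\cL\rho)=K+V_u\geq0$. Since
$(K\rho-\cL\rho)(0)=K-\la_0u_0\geq0$, we get $\cL\rho\leq K\rho$. As $\rho$ is
increasing, we also have $L_n\rho\leq K\rho$. Thus
$\e^{tL_n}\rho\leq\e^{Kt}\rho$ by Gronwall's lemma, and
$P_t\rho\leq\e^{Kt}\rho$ by Fatou's lemma. The bounded functions
$f_m:=f(\cdot\wedge m)$ converge pointwise to $f$, and
\[
|f_m|\leq\bigl(|f(0)|+\|\pd_uf\|_\infty\bigr)\rho,
\qquad|\pd_uf_m|\leq\|\pd_uf\|_\infty .
\]
Hence $P_t|f|<\infty$, and \eqref{eq:inter} passes from $f_m$ to $f$ by
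dominated convergence.

\emph{Sub-commutation.} For $a>0$, the derivative of $a\mapsto a^{-c}\vphi(ar)$
is $a^{-c-1}(ar\vphi'(ar)-c\vphi(ar))$, which is nonnegative by \eqref{eq:phi}.
Therefore
\begin{equation}\label{eq:scale}
\vphi(ar)\leq a^c\vphi(r),\qquad a\in[0,1],\ r\in\dR,
\end{equation}
the case $a=0$ following by continuity. If $V_u\geq0$ then $Z_t\in[0,1]$, so
\eqref{eq:inter}, Jensen's inequality and \eqref{eq:scale} give
\[
\vphi\bigl(\pd_uP_tf(x)\bigr)
\leq\dE_x\bigl[\vphi\bigl(Z_t\,\pd_uf(Y_t)\bigr)\bigr]
\leq\dE_x\bigl[Z_t^{\,c}\,\vphi\bigl(\pd_uf(Y_t)\bigr)\bigr].\qedhere
\]
\end{proof}

\begin{remark}[Homogeneous case]
When \eqref{eq:phi} is an equality, it was already noted in
\cite[Remark 2.3]{CJ} that H\"older's inequality leads from \eqref{eq:inter} to
\eqref{eq:sub}. The scaling inequality \eqref{eq:scale} extends this observation
to every admissible $\vphi$, whatever its sign.
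\end{remark}

\begin{remark}[Explosive modifications]
The process $Y$ may explode under the hypotheses of Theorem~\ref{th:main}. Take
$u=1$, $\la_0=1$ and $\la_x=\nu_x=x^3$ for $x\geq1$, so that $V_1=\ind_{\{0\}}$.
The jump chain of $X$ is a reflected symmetric random walk, so $X$ is recurrent
and nonexplosive. The process $Y$ has birth rate $(x+1)^3$ and death rate $x^3$.
Its mean passage time from $x$ to $x+1$ is $(x+1)^{-2}$, which is summable, so
$Y$ explodes. Its forward Kolmogorov equation then fails for the constant
function $1$, whereas the framework of \cite{CJ} requires this equation for
bounded functions.
\end{remark}

\begin{remark}[Duality]\label{rem:dual}
For $u=1$, the transpose of $M_n$ generates the chain with birth rate
$\nu_{y+1}$ and death rate $\la_y$ at $y$, killed on leaving $\{0,\ldots,n-1\}$.
This is the dual chain of \cite{KM,Sieg}. We refer to \cite[Section 5]{Chen10}
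and \cite[Section 2]{Ass} for this duality, and to \cite{HM} for its behavior
under truncation in discrete time.
\end{remark}

We turn to the bivariate relation \cite[Theorem 2.7]{CJ}, which is proved there
by a third interpolation. Let now $\vphi$ be a smooth function on an open
interval $\cI$, such that $\vphi''>0$ and $-1/\vphi''$ is convex. For $r$ and
$r+s$ in $\cI$, set
\[
B^\vphi(r,s):=\bigl(\vphi'(r+s)-\vphi'(r)\bigr)s
=\int_0^1s^2\vphi''(r+\theta s)\,\mathrm{d}\theta .
\]
This function is nonnegative and vanishes for $s=0$. It is also convex
\cite[Theorem 4.4]{Cha}. Indeed, the integrand is the supremum over $a\in\dR$ of
the convex functions $(r,s)\mapsto2as-a^2/\vphi''(r+\theta s)$. The proof below
combines Theorem~\ref{th:main} with the standard coupling of two neighboring
starting points. See \cite{CD} for the coupling interpretation of the
$1$-modification, and \cite{Con} and \cite[Section 3.1]{CMS} for the use of such
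couplings in entropy estimates.

\begin{theo}[Bivariate sub-commutation]\label{th:bi}
Let $(X_t)_{t\geq0}$ be irreducible and nonexplosive, with $\la$ nonincreasing
and $\nu$ nondecreasing, so that $V_1=\pd(\nu-\la)\geq0$. If $f:\dN\to\cI$ has a
bounded gradient $\pd f$, then for all $t\geq0$,
\[
B^\vphi(P_tf,\pd P_tf)\leq P^{V_1}_{1,t}B^\vphi(f,\pd f).
\]
\end{theo}

\begin{proof}
Start a pair $(X,X')$ at $(x,x+1)$. From $(y,y+1)$, let it jump to
\[
(y+1,y+2),\qquad(y+1,y+1),\qquad(y-1,y),\qquad(y,y)
\]
at the respective rates $\la_{y+1}$, $\la_y-\la_{y+1}$, $\nu_y$ and
$\nu_{y+1}-\nu_y$. Once equal, the coordinates move together with rates $\la$
and $\nu$. Each coordinate has generator $\cL$, and $X'_t-X_t\in\{0,1\}$. Hence,
by \eqref{eq:inter},
\[
\dP(X_t=y,\,X'_t=y+1)=\pd P_t\ind_{(y,\infty)}(x)=P^{V_1}_{1,t}\ind_{\{y\}}(x).
\]
The variables $f(X_t)$ and $f(X'_t)$ are integrable by Theorem~\ref{th:main}.
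Jensen's inequality and $B^\vphi(\cdot,0)=0$ now give
\begin{align*}
B^\vphi\bigl(P_tf(x),\pd P_tf(x)\bigr)
&\leq\dE\bigl[B^\vphi\bigl(f(X_t),f(X'_t)-f(X_t)\bigr)\bigr]\\
&=\sum_{y\in\dN}B^\vphi\bigl(f(y),\pd f(y)\bigr)\,
P^{V_1}_{1,t}\ind_{\{y\}}(x),
\end{align*}
and the last sum is $P^{V_1}_{1,t}B^\vphi(f,\pd f)(x)$.
\end{proof}

\section{Applications}\label{sec:appli}

We mention only two applications on which the new proof has a bearing, and refer
to \cite[Section 3]{CJ} for the others. Throughout, $(X_t)_{t\geq0}$ is
irreducible and nonexplosive.

\subsection{Lipschitz contraction}\label{sec:lip}

The quantity $\|\pd_uf\|_\infty$ is the Lipschitz constant of $f$ for the
distance $|\rho(x)-\rho(y)|$. The next result is due to Chen \cite{Chen96}. It
is deduced from the intertwining in \cite[Corollary 3.1]{CJ}, but the proof of
the intertwining given there relies on \cite{Chen96} for the finiteness of
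$\|\pd_uP_tf\|_\infty$. With the proof above, the same deduction becomes
independent of Chen's result.

\begin{corol}[Optimal contraction rate]
If $\sigma_u:=\inf V_u$ is finite, then it is the largest constant $\sigma$ such
that
\[
\|\pd_uP_tf\|_\infty\leq\e^{-\sigma t}\|\pd_uf\|_\infty
\]
for all $t\geq0$ and all $f$ with $\pd_uf$ bounded.
\end{corol}

\begin{proof}
The inequality holds with $\sigma_u$ by \eqref{eq:inter}, since
$Z_t\leq\e^{-\sigma_ut}$. Conversely, suppose that it holds with $\sigma$. Take
$f=\rho$, $x\in\dN$ and $n=x+2$. By \eqref{eq:inter} and \eqref{eq:FK},
\[
\e^{-\sigma t}\geq\dE_x[Z_t]\geq\e^{tM_n}1(x)=1-tV_u(x)+o(t)
\]
as $t\to0$, whence $\sigma\leq V_u(x)$.
\end{proof}

\subsection{Stochastic ordering}\label{sec:order}

The lower bound on $V_u$ served only to dominate the two limits in the proof of
\eqref{eq:inter}. For monotone functions it can be dropped. This gives, for
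every weight, an exact form of the classical fact that the law of $X_t$
increases stochastically with the starting point.

\begin{corol}[Arbitrary potentials]
For every positive weight $u$ and every nonnegative nondecreasing function $f$,
we have, in $[0,\infty]$,
\[
P_tf(x+1)=P_tf(x)+u_x\,\dE_x\bigl[Z_t\,\pd_uf(Y_t)\bigr],
\qquad x\in\dN,\ t\geq0.
\]
\end{corol}

\begin{proof}
Identity \eqref{eq:finite} requires no assumption on $V_u$. Apply it to
$f_m=f(\cdot\wedge m)$ and let $n\to\infty$, using bounded convergence on the
left and monotone convergence on the right. This proves the claim for $f_m$.
Since $f_m\uparrow f$ and $0\leq\pd_uf_m\uparrow\pd_uf$, monotone convergence
gives it for $f$.
\end{proof}

\end{document}
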